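# Deterministic MDPs with Adversarial Rewards: A Short Proof of the Regret Bound

Claude

*Autonomous unpublished manuscript*

## Abstract

Arora, Dekel and Tewari showed that an efficient algorithm attains regret $O(T^{3/4}\sqrt{\log T})$ in a deterministic Markov decision process with adversarial rewards and bandit feedback. We give a short proof of this guarantee that invokes no outside result. It uses a simpler algorithm, which keeps multiplicative weights on closed walks and reads one reward per episode. With $n$ states and action set $\mathcal A$, its regret against policies of cycle length at most $L$ is at most $4(nLT)^{2/3}(|\mathcal A|\log(2n|\mathcal A|))^{1/3}$. This implies the original bound, with its constant, for every $T\ge2$.

## 1 INTRODUCTION

Sequential decisions can be hard for several reasons. An adversary may set the rewards, the agent may see only the rewards it collects, and its past actions may limit where it can go next. We study the setting in which all three difficulties are present, while the agent's motion is deterministic and known.

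On round $t$ the agent is in one of $n$ states, $s_t\in\mathcal S$. It chooses an action $a_t\in\mathcal A$, observes the reward $r_t(s_t,a_t)\in[0,1]$, and moves to $f(s_t,a_t)$. The reward functions are fixed before play begins. A policy $\pi:\mathcal S\to\mathcal A$, started from the same state $s_1$, has a trajectory $(s_t^\pi,a_t^\pi)$ that eventually repeats a cycle. Let $\Pi_{\le L}$ be the set of policies whose cycle has length at most $L$, so that $L=n$ gives all policies. The agent's *regret* is

$$\mathrm{Reg}_T=\max_{\pi\in\Pi_{\le L}}\sum_{t=1}^T r_t(s_t^\pi,a_t^\pi)-\mathbb E\left[\sum_{t=1}^T r_t(s_t,a_t)\right].$$

The main theorem of Arora et al. (2012a, Theorem 2) says that an efficient algorithm, MarcoPolo, achieves

$$\mathrm{Reg}_T\le\Big(4L^2(n|\mathcal A|)^{3/2}+\sqrt{7nL\log(nL)}\Big)T^{3/4}\sqrt{\log T}+o(T^{3/4}).\tag{1}$$

Our contribution is an elementary proof of this guarantee, in the same model and against the same policies (Theorem 4 and Corollary 5). We obtain it by replacing the algorithm, and we make no new claim about MarcoPolo itself. The replacement also runs in polynomial time. We call it *Postcard*, because it reports a single reward from each trip.

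The idea is to treat closed walks as experts. In each episode the agent draws a closed walk, joins it, follows it, and records the reward of one random round. There are exponentially many walks, but on that round they use at most $n|\mathcal A|$ state-action pairs, and the recorded reward is shared by every walk that uses the agent's pair. One multiplicative update therefore handles all cycle lengths and starting states together.

### 1.1 RELATED WORK

MarcoPolo has two layers. An outer bandit algorithm searches for a cycle length and a starting state. An inner one performs bandit linear optimization over a flow polytope, using the self-concordant barrier method of Abernethy et al. (2008), and decomposes fractional flows into cycles.

Dekel and Hazan (2013) improved the rate to $T^{2/3}$ and removed the extra assumption on the graph. Their proof also goes through bandit linear optimization, and it uses the period and cyclic classes of the graph to synchronize the agent with a cycle. Their bound, as quoted by Dai et al. (2022), is $\tilde O(n^3|\mathcal A|T^{2/3})$. The exponent $2/3$ is optimal (Dekel et al., 2014). So neither the rate nor the removal of the assumption is new here. Our proof dispenses with linear bandits, polytopes and cyclic classes, and at $L=n$ it gives $\tilde O(n^{4/3}|\mathcal A|^{1/3}T^{2/3})$.

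The closest learning rule is that of Dai et al. (2022), who run exponential weights over all policies, in episodes. They obtain a $T^{2/3}$ rate even for stochastic transitions, given a state with a self-loop, but their algorithm takes exponential time. Chandrasekaran and Tewari (2021) use closed walks as experts under full information.

Our ingredients are known. Closed walks as a relaxation of policies come from Arora et al. (2012a), and playing in batches follows Arora et al. (2012b). Reading one random round per batch appears in Cheng et al. (2023), among others. The update and its analysis are a variant of EXP4 (Auer et al., 2002), with the logarithmically transformed loss estimate used by Neu (2015). The implementation is the weight-pushing method of Takimoto and Warmuth (2003), which György et al. (2007) applied to bandit shortest paths. What we add is the observation that this combination suffices.

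## 2 PRELIMINARIES

As in the regret analysis of Arora et al. (2012a, Section 2.1), we take the process to be *communicating*: every state can be reached from every other. Their additional Assumption 1 is then unnecessary. Appendix A treats transient states. The agent knows $f$, $s_1$, $L$ and $T$. To exclude trivial cases, let $|\mathcal A|\ge2$ and $\Pi_{\le L}\neq\emptyset$. Logarithms are natural, and we write

$$N=n|\mathcal A|,\qquad D=nL,\qquad H=L\log(2N).$$

Let $U_k$ be the set of states reachable from $s_1$ in a number of steps divisible by $k$. A *loop* of length $k\le L$ is a sequence $c=((x_1,b_1),\dots,(x_k,b_k))$ of state-action pairs such that

$$x_1\in U_k,\qquad f(x_i,b_i)=x_{i+1}\ \ (1\le i<k),\qquad f(x_k,b_k)=x_1 .$$

States may repeat within a loop. On round $t$ the loop prescribes the pair $c(t)=(x_i,b_i)$, where $i\equiv t\pmod k$. The set $\mathcal C$ of all loops has size at most $LN^L\le(2N)^L$, so $\log|\mathcal C|\le H$.

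**Lemma 1.** *For every $\pi\in\Pi_{\le L}$ there is a loop $c^\star$ with $c^\star(t)=(s_t^\pi,a_t^\pi)$ for all $t\ge n$.*

*Proof.* Two of the states $s_1^\pi,\dots,s_{n+1}^\pi$ coincide. Hence the trajectory is periodic from round $n$ on, with period equal to its cycle length $k\le L$. Take the pairs played on rounds $nk+1,\dots,nk+k$. The first of these rounds comes after $nk$ steps, so its state lies in $U_k$. $\square$

### 2.1 EVERY LOOP CAN BE JOINED QUICKLY

It is not enough for the agent to reach a loop, since it must also arrive at the right time. The next lemma shows that this is always possible.

**Lemma 2.** *Whatever the agent has done before round $t$, and for any loop $c$, it can act so as to play $c(t')$ on every round $t'\ge t+D$.*

*Proof.* Let $c$ have length $k$ and first state $x_1$. Consider the graph on $\mathcal S\times\mathbb Z_k$ with edges $(s,i)\to(f(s,a),i+1)$. The agent is at the vertex $(s_t,t\bmod k)$, and once it reaches $(x_1,1)$ it can follow $c$ forever.

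This vertex is reachable. Let the agent return to $s_1$ by any route, so that its entire history is a closed walk. Repeating this walk $k-1$ more times brings it to $(s_1,1)$. From there it can reach $(x_1,1)$, because $x_1\in U_k$. The graph has $nk$ vertices, so a shortest path to $(x_1,1)$ has fewer than $nk\le D$ edges. $\square$

Breadth-first search in this graph finds the path, and also the set $U_k$, in time $O(kN)$.

## 3 SOLUTION WHEN JOINING IS FREE

We begin with an easier game. There are $m$ successive windows $I_1,\dots,I_m$, each consisting of $\tau$ rounds. At the start of a window the agent is placed, at no cost, on a loop of its choice. Only the rewards inside the windows count.

The agent keeps a positive weight $w(c)$ for each loop. After each window it shrinks the weights of the loops that agreed with it on one random round.

---

**Algorithm 1: Learning from one reward per window**

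**initialize:** $w(c)=1$ for all $c\in\mathcal C$, and $\eta=\sqrt{H/(mN)}$

**for** $j=1,\dots,m$

1. Let $P_j$ be the distribution on $\mathcal C$ proportional to $w$.
2. Independently draw a loop $c_j\sim P_j$ and a uniform round $t_j\in I_j$.
3. Follow $c_j$ throughout $I_j$. Record the pair $e_j=c_j(t_j)$ and the loss $\ell_j=1-r_{t_j}(e_j)$.
4. Let $p_j=P_j\{c:c(t_j)=e_j\}$.
5. Multiply the weight of every loop with $c(t_j)=e_j$ by $p_j/(p_j+\eta\ell_j)$.

---

The weights need not be listed. Keep numbers $\beta_{k,i}(s,a)$ for $i\le k\le L$, initially $1$, and give a loop of length $k$ the weight $\prod_{i=1}^k\beta_{k,i}(x_i,b_i)$. Step 5 then rescales just $L$ entries: for each $k$, the entry $\beta_{k,i}(e_j)$ with $i\equiv t_j\pmod k$.

To sample a loop, compute for each $k\le L$ and $x\in U_k$ the backward recursion

$$V_{k,x}(k+1,s)=\mathbf 1\{s=x\},\qquad V_{k,x}(i,s)=\sum_{a}\beta_{k,i}(s,a)\,V_{k,x}\big(i+1,f(s,a)\big).$$

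The total weight is $W=\sum_{k,x}V_{k,x}(1,x)$. Draw $(k,x)$ with probability $V_{k,x}(1,x)/W$. Starting from $x$, draw the $i$-th action with probability proportional to its term in the sum for $V_{k,x}(i,s)$, where $s$ is the current state. These probabilities telescope to $w(c)/W$. Finally, $p_j=1-W'/W$, where $W'$ is the total weight recomputed with the $L$ entries above set to zero. Each window thus costs $O(n^2L^2|\mathcal A|)$ arithmetic operations.

**Theorem 3.** *For every reward sequence and every loop $c^\star$, Algorithm 1 satisfies*

$$\mathbb E\left[\sum_{j=1}^m\sum_{t\in I_j}\Big(r_t(c^\star(t))-r_t(c_j(t))\Big)\right]\le2\tau\sqrt{mNH}.$$

*Proof.* We track the probability of $c^\star$, writing $P_{m+1}$ for the distribution after the last update. Step 5 multiplies the total weight by

$$1-p_j+\frac{p_j^2}{p_j+\eta\ell_j}\;=\;1-\eta\ell_j+\frac{\eta^2\ell_j^2}{p_j+\eta\ell_j}\;\le\;1-\eta\ell_j+\frac{\eta^2}{p_j}.$$

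It divides the weight of $c^\star$ by $1+\eta\hat\ell_j$, where $\hat\ell_j=\mathbf 1\{c^\star(t_j)=e_j\}\,\ell_j/p_j$. Applying $\log(1+y)\le y$ to both factors gives

$$\log\frac{P_j(c^\star)}{P_{j+1}(c^\star)}\le-\eta\ell_j+\frac{\eta^2}{p_j}+\eta\hat\ell_j .$$

Summed over $j$, the left side is at least $\log P_1(c^\star)\ge-H$. Therefore

$$\sum_{j=1}^m(\ell_j-\hat\ell_j)\le\frac H\eta+\eta\sum_{j=1}^m\frac1{p_j}.\tag{2}$$

Condition on the first $j-1$ windows and on $t_j$. The pair $e_j$ then has distribution $q(e)=P_j\{c:c(t_j)=e\}$, and $p_j=q(e_j)$. Also $q(c^\star(t_j))>0$, since all weights are positive. The conditional expectations of $1/p_j$ and $\hat\ell_j$ are thus

$$\sum_{e:\,q(e)>0}\frac{q(e)}{q(e)}\le N\qquad\text{and}\qquad1-r_{t_j}(c^\star(t_j)),$$

respectively. Taking expectations in (2) yields

$$\sum_{j=1}^m\mathbb E\Big[r_{t_j}(c^\star(t_j))-r_{t_j}(c_j(t_j))\Big]\le\frac H\eta+\eta mN=2\sqrt{mNH}.$$

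Since $t_j$ is uniform on $I_j$ and independent of $c_j$, the $j$-th term is the expected average of $r_t(c^\star(t))-r_t(c_j(t))$ over $t\in I_j$. Multiplying by $\tau$ completes the proof. $\square$

## 4 SOLUTION WHEN JOINING TAKES TIME

In the real game the agent must walk to each loop. By Lemma 2, it suffices to allow $D$ rounds before each window. The number of windows is chosen to balance this cost against Theorem 3. Put

$$B=(T^2DNH)^{1/3}=(nLT)^{2/3}\big(|\mathcal A|\log(2n|\mathcal A|)\big)^{1/3}.$$

---

**Algorithm 2: Postcard**

If $B\ge T$, play arbitrarily. Otherwise:

1. Set $m=\lceil B/D\rceil$ and $\tau=\lfloor T/m\rfloor$.
2. Divide time into $m$ episodes of $D+\tau$ rounds, and let $I_j$ be the last $\tau$ rounds of episode $j$.
3. Run Algorithm 1 on these windows. Draw $c_j$ at the start of episode $j$, and use the first $D$ rounds to join it as in Lemma 2. Stop after round $T$.

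---

When $B<T$ we have $m\le T$, so $\tau\ge1$. The episodes cover the whole game because $m(D+\tau)\ge m(1+\tau)>T$. The running time is $O(T+mn^2L^2|\mathcal A|)$ operations.

**Theorem 4.** *In any communicating deterministic MDP, for every $T$ and every sequence of reward functions with values in $[0,1]$, Postcard satisfies*

$$\mathrm{Reg}_T\le4B=4(nLT)^{2/3}\big(|\mathcal A|\log(2n|\mathcal A|)\big)^{1/3}.$$

*Proof.* The regret is at most $T$, so we may assume $B<T$. For the analysis, complete all $m$ episodes with $r_t\equiv1$ for $t>T$. This does not change the regret.

Fix $\pi\in\Pi_{\le L}$ and let $c^\star$ be its loop from Lemma 1. Every window begins after round $D\ge n$. Hence on each round $t\in I_j$ the policy plays $c^\star(t)$, while the agent plays $c_j(t)$ by Lemma 2. Theorem 3 bounds the regret inside the windows, and each of the other $mD$ rounds contributes at most $1$. Using $\tau\le T/m$ and $B/D\le m\le B/D+1$, we get

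$$\mathrm{Reg}_T\le mD+2T\sqrt{\frac{NH}{m}}\le B+D+2T\sqrt{\frac{DNH}{B}}=3B+D.$$

Finally, $T>B$ and $NH\ge1$ give $B^3=T^2DNH\ge B^2D$, so $D\le B$. $\square$

**Corollary 5.** *For every $T\ge2$, Postcard satisfies (1), even without the $o(T^{3/4})$ term.*

*Proof.* Since $\log(2N)\le N$, we have $B\le NLT^{2/3}$. Since $N\log T\ge2\log2>1$, it follows that $4B\le4L^2N^{3/2}T^{3/4}\sqrt{\log T}$. $\square$

## 5 DISCUSSION

The regret bound rests on three facts. A policy eventually follows a loop, a loop can be joined in $nL$ rounds, and one sampled reward per episode is enough to compete with all loops. Beyond algebra and counting, the analysis needs only the inequality $\log(1+y)\le y$.

MarcoPolo uses only the total reward of each traversal of a cycle, whereas Postcard reads individual rewards, as the model permits. This is what lets a scalar importance weight replace bandit linear optimization.

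Two questions are left open by this argument. We do not know whether the dependence on $n$ and $L$ in Theorem 4 is optimal. We also do not know how to extend the efficient implementation to stochastic transitions, where a policy no longer reduces to a loop.

## A TRANSIENT STATES

Arora et al. (2012a) introduce their model for *weakly communicating* processes before restricting the analysis to communicating ones. Such a process has a strongly connected set $K$ of states that no action leaves, and the remaining states lie on no cycle. Their Assumption 1 provides a number $d$ such that any state of $K$ can reach any other state of $K$ in exactly $d$ steps. We show that Theorem 4 holds unchanged in this setting, apart from one degenerate case in which no such theorem is possible.

We used communication only in Lemma 2, to show that $(x_1,1)$ is reachable. If $s_1\in K$, the agent never leaves $K$ and that argument applies as written.

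Now let $s_1\notin K$. Suppose that for some $d'$, every ordered pair of states of $K$, equal or not, is joined by a walk of exactly $d'$ steps. The agent enters $K$ within $n$ steps whatever it does, and every loop lies in $K$. It can then walk to the state that the loop will occupy $d'$ rounds later, and follow the loop to $(x_1,1)$. So this vertex is reachable, and a shortest path to it again has fewer than $D$ edges.

Such a $d'$ exists in each of the following cases:

- If $|K|\ge3$, take $d'=2d$ and pass through a state different from both endpoints.
- If $|K|\le2$ and some state of $K$ has a self-loop, take $d'=2$ and pass through that state.

The only remaining case is that $s_1\notin K$ and $K$ consists of two states that every action swaps. Here linear regret can be unavoidable. Let $K=\mathcal A=\{0,1\}$, $f(s_1,a)=a$ and $L=2$. For a hidden bit $b$, give reward $1$ on round $t\ge2$ exactly when the state is congruent to $t+b$ modulo $2$, and give reward $0$ otherwise. A policy with $\pi(s_1)=b$ earns $T-1$, while an agent whose first action differs from $b$ earns nothing. The first action is chosen before any feedback, so for one value of $b$ the regret is at least $(T-1)/2$. This case must therefore be excluded from (1) for every algorithm, as it is by the restriction to communicating processes in the original analysis.
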